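\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Abelian sandpile has the smallest density\\ among the $p$-toppling sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic sandpile of Chan, Marckert and Selig, an unstable vertex sends a chip along each of its edges independently with probability $p$. The case $p=1$ is the Abelian sandpile. Beck-Tiefenbach and Kaiser conjectured that, on a finite graph with a sink, the stationary density is smallest at $p=1$. We prove this conjecture for all graphs, and more generally for all Eulerian digraphs, in a sharp form: the expected number of chips missing from the maximal stable configuration is at most $p$ times its value for the Abelian sandpile. On an undirected graph and for $p<1$, equality holds exactly when every cycle passes through the sink. The inequality is a case of a comparison theorem for a wider class of random toppling rules. That theorem also shows that the stationary density of Manna's model on large boxes of the square lattice is at least $21/32-o(1)$.

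\medskip
\noindent\textbf{Keywords.} Abelian sandpile, chip-firing game, Eulerian digraph, Manna model, stationary density, stochastic sandpile, Tutte polynomial, wave.
\end{abstract}

\section{Introduction}

The Abelian sandpile is a Markov chain on the configurations of chips of a graph with a sink. At each step one chip is added at a random vertex. Every vertex holding at least as many chips as its degree then topples, sending one chip along each edge, until no such vertex is left. Chips that reach the sink are lost. Dhar showed that the stationary distribution is uniform on the recurrent configurations \cite{Dha90}. The most basic statistic of this distribution is its \emph{density}, the expected number of chips per vertex. On an undirected graph the density can be read from the Tutte polynomial, by a theorem of Merino L\'opez \cite{Mer97}. On an Eulerian digraph it can be read from a polynomial that Perrot and Pham proved to be independent of the sink \cite{PP16}.

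Much less is known when the topplings are random. In the Abelian version of Manna's model \cite{Man91,Dha99}, a vertex with at least two chips sends two of them to independent random neighbors. Chan, Marckert and Selig \cite{CMS13} introduced a model that stays closer to the Abelian sandpile. It has the same stable configurations, but a toppling uses each edge only with probability $p$, independently of the other edges. We call this the \emph{$p$-toppling rule}. They described its recurrent configurations by means of orientations and counted them by their number of chips. For $p<1$, however, the stationary distribution is in general not uniform, so this count does not give the density.

Beck-Tiefenbach and Kaiser \cite{BK26} studied the case $p=1/2$ on the line. For a finite graph with a sink, they conjectured that the density is monotone in $p$ (their Conjecture~5.1). As a separate problem, they conjectured that the minimum is attained by the Abelian sandpile (their Conjecture~5.2). The second statement is plausible, because a toppling that skips an edge leaves a chip behind. But the number of chips left by an avalanche is not a monotone function of the initial configuration. A chip that stays behind can start an avalanche that removes many others.

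In this paper we prove the second conjecture. Let $\rho(p)$ be the stationary density under the $p$-toppling rule, and let $\rho_{\max}$ be the density of the maximal stable configuration. We show that
\[
\rho(p)\ \geq\ p\,\rho(1)+(1-p)\,\rho_{\max}\ \geq\ \rho(1)
\]
for every $p\in(0,1]$, every Eulerian digraph and every choice of the sink. For undirected graphs we determine when the first inequality is an equality. We know of no earlier comparison of these densities on general graphs. The monotonicity conjecture is obtained here only for undirected graphs in which every cycle contains the sink, and it remains open in general.

The proof does not describe the stationary distribution. It enlarges the sink by one vertex at a time, and it relates the game before this operation to the game after it by an exact identity. The identity has a single term that we cannot compute. This term has a fixed sign, and it vanishes for the Abelian sandpile on an Eulerian digraph. Two classical ideas enter: the decomposition of an avalanche into waves, due to Ivashkevich, Ktitarev and Priezzhev \cite{IKP94}, and the computation of a stationary mean from the stationarity of a square, as in Kingman's bound for queues \cite{Kin62}. Only the first two moments of the toppling rule are used, so the result covers Manna's model as well.

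Section~\ref{sec:stationary} defines random toppling rules and recalls their basic properties. Section~\ref{sec:waves} studies waves. The comparison theorem is stated and proved in Section~\ref{sec:comparison}. Section~\ref{sec:consequences} treats the case of equality, the relation with the Tutte polynomial and the square lattice, and Section~\ref{sec:open} lists some questions.

\section{Random toppling rules on a digraph with a global sink}
\label{sec:stationary}

Digraphs are finite and loopless, and they may have parallel arcs. In this section $G=(V,A)$ is a digraph with a vertex $s$, the \emph{sink}, that can be reached from every vertex. We put $V_0=V\setminus\{s\}$ and $n=|V_0|\geq 1$. An arc $e$ goes from $e^-$ to $e^+$. The out-degree of $v$ is $d(v)$, and $d(v,w)$ is the number of arcs from $v$ to $w$. The results of this section are standard. We include their short proofs because we need them for general rules.

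\begin{defi}
A \emph{toppling rule} assigns to each $v\in V_0$ an integer threshold $\theta(v)\geq 1$ and a random vector $(X_e)_{e^-=v}$ of non-negative integers whose sum is at most $\theta(v)$. The rule has \emph{type} $(a,b,c)$, where $a>0$, if
\[
\E[X_e]=a,\qquad \E[X_eX_{e'}]=b,\qquad \E[X_e(X_e-1)]=c
\]
for every arc $e$ with tail in $V_0$ and every arc $e'\neq e$ with the same tail.
\end{defi}

In the \emph{$p$-toppling rule}, where $0<p\leq 1$, we have $\theta(v)=d(v)$ and the $X_e$ are independent Bernoulli variables of mean $p$. Its type is $(p,p^2,0)$. The \emph{Abelian rule} is the case $p=1$. We fix from now on a rule of type $(a,b,c)$.

We need the game not only on $V_0$ but on every subset $U\subseteq V_0$, with all vertices outside $U$ acting as the sink. A \emph{configuration} on $U$ is a map $\eta:U\to\{0,1,2,\dots\}$. A vertex $v\in U$ is \emph{unstable} if $\eta(v)\geq\theta(v)$. To \emph{topple} an unstable vertex $v$, we draw a fresh copy of $(X_e)_{e^-=v}$ and move $X_e$ chips along each arc $e$ leaving $v$. Chips that leave $U$ are discarded. A draw that moves no chip still counts as a toppling. The \emph{deficit} of $\eta$ is
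\[
\xi=\theta-1-\eta .
\]
A configuration is \emph{stable} if it has no unstable vertex, that is, if $\xi\geq 0$. The configuration with $\xi=0$ is called \emph{full}.

\begin{notation}
A function $f:U\to\mathbb{R}$ is extended by $0$ outside $U$. We write
\[
\ip{f}{\xi}=\sum_{v\in U}f(v)\xi(v),\qquad \nabla f(e)=f(e^-)-f(e^+),\qquad \Delta_Uf(v)=\sum_{e^-=v}\nabla f(e)\quad (v\in U).
\]
We say that $f$ is \emph{superharmonic on $U$} if $\Delta_Uf\geq 0$.
\end{notation}

A superharmonic function is non-negative. Indeed, a negative minimum would spread from a vertex to all its out-neighbors, and so along a path leaving $U$. Hence $\Delta_U$ is invertible, and its inverse $\Gamma_U$ has non-negative entries. The equation $\Delta_U\Gamma_U=I$ then gives $\Gamma_U(u,u)>0$ for all $u\in U$.

A toppling of $v$ adds $Y=\sum_{e^-=v}X_e\nabla f(e)$ to $\ip{f}{\xi}$. By the definition of the type,
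\begin{equation}
\label{eq:moments}
\E[Y]=a\,\Delta_Uf(v),\qquad \E[Y^2]=b\,\bigl(\Delta_Uf(v)\bigr)^2+(a+c-b)\sum_{e^-=v}\nabla f(e)^2 .
\end{equation}

\begin{lem}[see \cite{DF91,CMS13}]
\label{lem:abelian}
From any configuration on $U$, a stable configuration is reached after a number of topplings that has finite expectation. The joint law of this configuration and of the numbers of topplings of the vertices does not depend on the order of the topplings.
\end{lem}

\begin{proof}
Let $\varphi=\Gamma_U\one\geq 0$. By \eqref{eq:moments}, each toppling lowers the non-negative quantity $\ip{\varphi}{\eta}$ by $a$ in conditional expectation. The expected number of topplings from $\eta$ is therefore at most $\ip{\varphi}{\eta}/a$.

Now draw in advance, for each vertex, the sequence of vectors that its successive topplings will use. Let $\sigma$ be a sequence of topplings that ends in a stable configuration. Suppose that another sequence topples some vertex more often than $\sigma$ does, and stop it just before this first happens, say at $v$. At that moment $v$ has lost as many chips as in $\sigma$ and has received no more. So $v$ is not unstable, which is a contradiction. Thus all stabilizing sequences topple each vertex equally often, and they end in the same configuration.
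\end{proof}

Adding a chip at $v$ to a stable configuration and stabilizing is called an \emph{avalanche at $v$}. Let $P_v$ be its transition matrix. The sandpile chain on $U$ has transition matrix $P=|U|^{-1}\sum_{v\in U}P_v$.

\begin{lem}[see \cite{Dha99}]
\label{lem:stationary}
The matrices $P_v$ commute. There is a unique probability distribution $\mu_U$ on the stable configurations such that $\mu_UP_v=\mu_U$ for all $v\in U$. For $U\neq\emptyset$ it is the unique stationary distribution of $P$, and it gives positive mass to the full configuration.
\end{lem}

\begin{proof}
If $U=\emptyset$ there is only one configuration, so assume $U\neq\emptyset$. By Lemma~\ref{lem:abelian}, both $P_vP_w$ and $P_wP_v$ describe the stabilization after chips are added at $v$ and $w$. The full configuration can be reached from every stable configuration by additions that cause no toppling. Hence $P$ has a unique stationary distribution $\mu_U$, and the full configuration has positive mass. Since $P_v$ commutes with $P$, the distribution $\mu_UP_v$ is also stationary, so it equals $\mu_U$. Conversely, a distribution fixed by every $P_v$ is fixed by $P$.
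\end{proof}

We write $\E_U$ for the expectation under $\mu_U$, and $\E^{\ab}_U$ for the same expectation when the rule is the Abelian one. In each model the deficit is measured from the thresholds of that model.

We will use the following form of the optional stopping theorem. If a process has bounded increments and is stopped at a time of finite mean, then its expected total change is the expected sum of the conditional means of its increments. This applies to any function of the configuration during an avalanche, because only finitely many configurations can occur. A first consequence is Dhar's formula.

\begin{lem}[see \cite{Dha90}]
\label{lem:dhar}
In an avalanche at $u$ started from $\mu_U$, the expected number of topplings of $w$ is $\Gamma_U(u,w)/a$.
\end{lem}

\begin{proof}
Let $f=\Gamma_U(\cdot,w)$, so that $\Delta_Uf$ is the indicator function of $w$. The added chip lowers $\ip{f}{\xi}$ by $f(u)$. By \eqref{eq:moments}, a toppling of $w$ raises it by $a$ in conditional mean, and the other topplings have mean effect $0$. The expected total change is $0$ because $\mu_UP_u=\mu_U$.
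\end{proof}

\section{Waves and the enlargement of the sink}
\label{sec:waves}

In this section we fix $U\subseteq V_0$ and $u\in U$, and we compare the game on $U$ with the game on $U'=U\setminus\{u\}$, in which $u$ has joined the sink.

\begin{notation}
Let $C=C_{U,u}=1/\Gamma_U(u,u)$ and $h=h_{U,u}=C\,\Gamma_U(\cdot,u)$. Let $h'$ be the restriction of $h$ to $U'$. Then
\begin{equation}
\label{eq:h}
h(u)=1,\qquad \Delta_Uh(u)=C,\qquad \Delta_Uh(w)=0\quad (w\in U').
\end{equation}
Since $h'$ is extended by $0$ at $u$, it follows that
\begin{equation}
\label{eq:hprime}
\Delta_{U'}h'(w)=d(w,u)\geq 0\qquad (w\in U').
\end{equation}
\end{notation}

A \emph{wave} consists in toppling $u$ once and then stabilizing $U'$ without toppling $u$. By Lemma~\ref{lem:abelian} we may carry out an avalanche at $u$ by adding the chip and performing waves for as long as $u$ is unstable. Let $J$ be the number of waves, and number them $0,\dots,J-1$. At the start of wave $j$, let $\zeta_j$ be the restriction of the configuration to $U'$, and let
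\[
o_j=\eta(u)-\theta(u)\geq 0
\]
be the \emph{excess} at $u$. Each $\zeta_j$ is a stable configuration on $U'$.

The restriction of $\mu_U$ to $U'$ is in general not $\mu_{U'}$. The next lemma says that we do obtain $\mu_{U'}$ if we sample once per wave instead of once per avalanche.

\begin{lem}
\label{lem:palm}
For an avalanche at $u$ started from $\mu_U$, and for every function $\psi$ of the stable configurations on $U'$,
\[
\E\sum_{j<J}\psi(\zeta_j)=\frac{1}{aC}\,\E_{U'}[\psi].
\]
\end{lem}

\begin{proof}
Let $P'_w$, for $w\in U'$, be the avalanche matrices of the game on $U'$. Whatever the past of the game, a wave changes the restriction to $U'$ according to the stochastic matrix
\[
Q=\E\prod_{e^-=u,\ e^+\in U'}\bigl(P'_{e^+}\bigr)^{X_e}.
\]
Let $\Pi=\lim_{t\to\infty}t^{-1}\sum_{j<t}Q^j$. This limit exists for every finite stochastic matrix, and $Q\Pi=\Pi$. By Lemma~\ref{lem:stationary}, both $Q$ and $\Pi$ commute with every $P'_w$. Let $\nu$ be the law of the restriction to $U'$ of a configuration drawn from $\mu_U$.

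We first show that $\nu\Pi=\mu_{U'}$. Fix $w\in U'$. Start from $\mu_U$, add a chip at $w$, stabilize $U'$, and then perform waves for as long as $u$ is unstable. The successive restrictions to $U'$ follow the matrix $Q$ from the initial law $\nu P'_w$, up to an almost surely finite stopping time. The final restriction has law $\nu$, because $\mu_UP_w=\mu_U$. Along this sequence, $\Pi\psi$ is a bounded martingale for every $\psi$. Optional stopping gives $\nu P'_w\Pi=\nu\Pi$, that is, $(\nu\Pi)P'_w=\nu\Pi$. As this holds for all $w\in U'$, Lemma~\ref{lem:stationary} gives $\nu\Pi=\mu_{U'}$.

Next, start from $\mu_U$ and perform an infinite sequence of avalanches at $u$. Each of them starts from the law $\mu_U$. Number all their waves consecutively, and let $J_t$ be the number of waves in the first $t$ avalanches. Adding a chip at $u$ does not affect $U'$, so $\zeta_0,\zeta_1,\dots$ is now an infinite Markov chain with matrix $Q$ and initial law $\nu$.

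Let $Z=\ip{h}{\xi}$. By \eqref{eq:moments} and \eqref{eq:h}, the change of $Z$ during the first $t$ avalanches is
\[
-t+aC\,J_t+M_t,
\]
where $M_t$ is the sum, over all topplings, of the increment of $Z$ minus its conditional mean. These terms are bounded martingale differences, and their expected number is $O(t)$ by Lemma~\ref{lem:dhar}. Hence $\E[M_t^2]=O(t)$. Since $Z$ is bounded on stable configurations, we get $\E\,|J_t-t/(aC)|=O(\sqrt t)$. Therefore
\[
t\cdot\E\sum_{j<J_1}\psi(\zeta_j)=\E\sum_{j<J_t}\psi(\zeta_j)=\sum_{j<t/(aC)}\nu Q^j\psi+O(\sqrt t).
\]
After division by $t$, the right side tends to $(aC)^{-1}\nu\Pi\psi=(aC)^{-1}\E_{U'}[\psi]$.
\end{proof}

By Lemma~\ref{lem:dhar} we have $\E[J]=1/(aC)$. We define the \emph{mean excess} as
\[
\Omega_{U,u}=aC\;\E\sum_{j<J}o_j\ \geq\ 0,
\]
where the avalanche at $u$ starts from $\mu_U$.

A digraph is \emph{Eulerian} if it is strongly connected and every vertex has the same in-degree and out-degree. A connected undirected graph becomes an Eulerian digraph when each edge is replaced by two opposite arcs. The following lemma is the only step of the comparison that uses this hypothesis. Its proof is the usual argument that no vertex topples twice in a wave; see \cite{IKP94} and, for Eulerian digraphs, \cite{HLMPPW08,PP16}.

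\begin{lem}
\label{lem:noexcess}
For the Abelian rule on an Eulerian digraph, $\Omega_{U,u}=0$.
\end{lem}

\begin{proof}
Suppose that some vertex of $U'$ topples twice in one wave, and let $w$ be the first to do so. Just before its second toppling, every vertex has toppled at most once in this wave. So $w$ has received at most $d(w)$ chips and has lost $d(w)$. It was not unstable when the wave began, so it is not unstable now, which is a contradiction.

It follows that $u$ receives at most $d(u)$ chips in a wave, while it loses $d(u)$. Thus $o_{j+1}\leq o_j$. If there is any wave then $o_0=0$, because a single chip was added to a stable configuration. Hence every $o_j$ is $0$.
\end{proof}

\section{Comparison with the Abelian sandpile}
\label{sec:comparison}

\textbf{An example.} Let $G$ be the undirected triangle, with the $p$-toppling rule. The deficits of the recurrent configurations are $(0,0)$, $(1,0)$ and $(0,1)$. Solving the three-state chain gives them the masses $1-2p/3$, $p/3$ and $p/3$. The expected total deficit is $2p/3$, exactly $p$ times its value for the Abelian rule. On other graphs this relation can fail, but only in one direction.

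For the $p$-toppling rule on $V_0$, let
\[
D(p)=\E_{V_0}\sum_{v\in V_0}\xi(v),\qquad \rho_{\max}=\frac1n\sum_{v\in V_0}(d(v)-1),\qquad \rho(p)=\rho_{\max}-\frac{D(p)}{n}.
\]
Thus $\rho(p)$ is the stationary expected number of chips per vertex.

\begin{theo}
\label{thm:main}
Let $G$ be an Eulerian digraph with sink $s$, and let $0<p\leq 1$. Then $D(p)\leq p\,D(1)$. Equivalently,
\[
\rho(p)\ \geq\ p\,\rho(1)+(1-p)\,\rho_{\max}.
\]
In particular $\rho(p)\geq\rho(1)$. This last inequality is strict if $p<1$ and the Abelian sandpile has more than one recurrent configuration.
\end{theo}

The total deficit is not suited to an induction on $U$. We therefore prove a statement for all superharmonic weights, and at the same time for all rules that have a type.

\begin{theo}
\label{thm:general}
Let $G$ be an Eulerian digraph with sink $s$, equipped with a toppling rule of type $(a,b,c)$. For every $U\subseteq V_0$ and every function $f$ that is superharmonic on $U$,
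\[
\E_U\ip{f}{\xi}\ \leq\ \frac{b}{a}\,\E^{\ab}_U\ip{f}{\xi}+\frac{c}{2a}\sum_{v\in U}f(v).
\]
\end{theo}

The induction step comes from the following identity, in which we keep the notation of Section~\ref{sec:waves}. It holds on every digraph with a global sink.

\begin{prop}
\label{prop:identity}
For every $U\subseteq V_0$ and $u\in U$,
\[
\E_U\ip{h}{\xi}=\E_{U'}\ip{h'}{\xi}+\frac{b\,(C-1)+c}{2a}-\Omega_{U,u}.
\]
\end{prop}

\begin{proof}
Let $Z=\ip{h}{\xi}$. Start from $\mu_U$ and perform an avalanche at $u$ in waves. Since $\mu_UP_u=\mu_U$, the expected total change of $Z^2$ is $0$. We compute this change step by step.

The added chip lowers $Z$ by $h(u)=1$, so it contributes $1-2\,\E_U[Z]$. Put $\sigma(w)=\sum_{e^-=w}\nabla h(e)^2$ for $w\in U$. By \eqref{eq:moments}, a toppling of $w$ changes $Z^2$ in conditional mean by
\[
2a\,Z\,\Delta_Uh(w)+b\,\bigl(\Delta_Uh(w)\bigr)^2+(a+c-b)\,\sigma(w).
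\]
By \eqref{eq:h} the first two terms vanish unless $w=u$. Let $Z_j$ be the value of $Z$ at the start of wave $j$. Summing over all topplings and using Lemma~\ref{lem:dhar}, we obtain
\begin{equation}
\label{eq:balance}
0=1-2\,\E_U[Z]+2aC\,\E\sum_{j<J}Z_j+\frac{bC}{a}+\frac{a+c-b}{a}\sum_{w\in U}\Gamma_U(u,w)\,\sigma(w).
\end{equation}

We evaluate the two sums. At the start of wave $j$ we have $\xi(u)=-1-o_j$, so
\[
Z_j=-1-o_j+\ip{h'}{\theta-1-\zeta_j}.
\]
Lemma~\ref{lem:palm} and the definition of $\Omega_{U,u}$ give
\[
aC\,\E\sum_{j<J}Z_j=-1-\Omega_{U,u}+\E_{U'}\ip{h'}{\xi}.
\]
For the second sum, the identity $(x-y)^2=2x(x-y)-(x^2-y^2)$ gives $\sigma=2h\,\Delta_Uh-\Delta_U(h^2)$. Applying $\Gamma_U$ and using \eqref{eq:h}, we find
\[
\sum_{w\in U}\Gamma_U(u,w)\,\sigma(w)=2\,\Gamma_U(u,u)\,C-h(u)^2=1 .
\]
With these two values, \eqref{eq:balance} becomes
\[
2\,\E_U[Z]=-1-2\,\Omega_{U,u}+2\,\E_{U'}\ip{h'}{\xi}+\frac{bC+a+c-b}{a},
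\]
which is the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For any $f:U\to\mathbb{R}$, let
\[
S_U(f)=\frac{b}{a}\,\E^{\ab}_U\ip{f}{\xi}+\frac{c}{2a}\sum_{v\in U}f(v)-\E_U\ip{f}{\xi}.
\]
We show by induction on $|U|$ that $S_U(f)\geq 0$ whenever $f$ is superharmonic on $U$. There is nothing to prove for $U=\emptyset$.

Let $u\in U$. The function $h=h_{U,u}$ and the number $C=C_{U,u}$ do not depend on the rule. The Abelian rule has type $(1,1,0)$, so Proposition~\ref{prop:identity} and Lemma~\ref{lem:noexcess} give
\[
\E^{\ab}_U\ip{h}{\xi}=\E^{\ab}_{U'}\ip{h'}{\xi}+\frac{C-1}{2}.
\]
We also have $\sum_{v\in U}h(v)=1+\sum_{v\in U'}h'(v)$. Combining these two equalities with Proposition~\ref{prop:identity} for the given rule, we get
\begin{equation}
\label{eq:step}
S_U(h)=S_{U'}(h')+\Omega_{U,u}.
\end{equation}
By \eqref{eq:hprime}, the function $h'$ is superharmonic on $U'$. So both terms on the right are non-negative, and $S_U(h_{U,u})\geq 0$ for every $u\in U$. Finally, $f=\Gamma_U\Delta_Uf$ and $S_U$ is linear, hence
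\begin{equation}
\label{eq:riesz}
S_U(f)=\sum_{u\in U}\frac{\Delta_Uf(u)}{C_{U,u}}\;S_U(h_{U,u}).
\end{equation}
If $f$ is superharmonic, every term of this sum is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant function $\one$ is superharmonic on $V_0$, since $\Delta_{V_0}\one(v)=d(v,s)$. Theorem~\ref{thm:general} with $f=\one$ and $(a,b,c)=(p,p^2,0)$ gives $D(p)\leq p\,D(1)$. Hence $\rho(p)-\rho(1)\geq(1-p)D(1)/n\geq 0$. If the Abelian sandpile has more than one recurrent configuration, then one of them is not full, and $D(1)>0$.
\end{proof}

\section{Sharpness and consequences of the comparison}
\label{sec:consequences}

We first show that the factor $p$ in Theorem~\ref{thm:main} cannot be improved, and we find the undirected graphs that attain it. Two parallel edges are counted as a cycle.

\begin{prop}
\label{prop:equality}
Let $G$ be a connected undirected graph with sink $s$, and let $0<p<1$. Then $D(p)=p\,D(1)$ if and only if $G-s$ is a forest. In that case $\E_{V_0}[\xi(v)]=p\,\E^{\ab}_{V_0}[\xi(v)]$ for every $v\in V_0$.
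\end{prop}

\begin{proof}
Suppose that $G-s$ is a forest. Fix $U\subseteq V_0$ and $u\in U$, and root at $u$ the tree of $G[U]$ that contains it. For a vertex $w\neq u$ of this tree, let $T_w$ consist of $w$ and its descendants. We claim that if $T_w$ is stable and one chip is added at $w$, then the stabilization of $T_w$ sends at most one chip to the parent of $w$.

We argue by induction on $|T_w|$, and we stabilize in waves at $w$. If there is a first wave, it starts with $\eta(w)=d(w)$. In a wave each child of $w$ receives at most one chip, and by induction it returns no more than it received. So a wave never increases $\eta(w)$, and it decreases $\eta(w)$ if a chip goes to the parent. After such a wave $T_w$ is stable, which proves the claim.

By the claim, a wave at $u$ never increases $\eta(u)$. Thus $\Omega_{U,u}=0$ for all $U$ and $u$. Equations \eqref{eq:step} and \eqref{eq:riesz} now give, by induction on $|U|$, that $S_U(f)=0$ for every function $f$. We take $U=V_0$ and let $f$ be the indicator function of $v$.

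Suppose now that $G-s$ contains a cycle $K$. Let $s,u_1,\dots,u_k$ be a shortest path from $s$ to $K$. Put $U_i=V_0\setminus\{u_1,\dots,u_{i-1}\}$ and $h_i=h_{U_i,u_i}$. We have $\Delta_{V_0}\one(u_1)\geq 1$, and \eqref{eq:hprime} gives $\Delta_{U_{i+1}}h_i'(u_{i+1})\geq 1$ for $i<k$. For superharmonic functions all terms in \eqref{eq:step} and \eqref{eq:riesz} are non-negative. Hence $S_{V_0}(\one)=p\,D(1)-D(p)$ is at least a positive multiple of $\Omega_{U_k,u_k}$.

It remains to see that this mean excess is positive. Write $u=u_k$, and let $u,w_1,\dots,w_l$, with $l\geq 1$, be the vertices of $K$ in cyclic order. They all lie in $U_k$. Start from the full configuration, which has positive mass, and add a chip at $u$. With positive probability the first wave goes as follows. The vertex $u$ sends exactly one chip, to $w_1$. The vertex $w_1$ sends exactly two chips, one along each of its edges in $K$. Each of $w_2,\dots,w_l$ in turn sends exactly one chip, to the next vertex of $K$. At the end $u$ is the only unstable vertex, and it holds $d(u)+1$ chips. So $o_1=1$ with positive probability.
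\end{proof}

In particular, if $G-s$ is a forest then $\rho$ is an affine non-increasing function of $p$, and the monotonicity conjecture of \cite{BK26} holds for $G$.

The bound of Theorem~\ref{thm:main} can be written in terms of the digraph alone. Write $|\eta|$ for the number of chips of $\eta$. Let $\kappa$ be the minimum of $d(s)+|\eta|$ over the recurrent configurations $\eta$ of the Abelian sandpile, and let
\[
\mathcal{T}_G(y)=\sum_{\eta\ \mathrm{recurrent}}y^{\,d(s)+|\eta|-\kappa}.
\]
Perrot and Pham \cite{PP16} proved that, on an Eulerian digraph, neither $\kappa$ nor $\mathcal{T}_G$ depends on $s$. If $G$ is an undirected graph with $m$ edges, then $\kappa=m$ and $\mathcal{T}_G(y)$ is the specialization $T_G(1,y)$ of the Tutte polynomial \cite{Mer97}.

\begin{prop}
\label{prop:tutte}
For an Eulerian digraph $G=(V,A)$, for every choice of the sink and for $0<p\leq 1$,
\[
D(p)\ \leq\ p\left(|A|-|V|+1-\kappa-\frac{\mathcal{T}_G'(1)}{\mathcal{T}_G(1)}\right).
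\]
For an undirected graph with $m$ edges, the right side is
\[
p\left(m-|V|+1-\frac{\partial_yT_G(1,1)}{T_G(1,1)}\right).
\]
\end{prop}

\begin{proof}
The stationary distribution of the Abelian sandpile is uniform on the recurrent configurations \cite{Dha90,HLMPPW08}. So the mean of $d(s)+|\eta|$ is $\kappa+\mathcal{T}_G'(1)/\mathcal{T}_G(1)$. For the full configuration, $d(s)+|\eta|=|A|-|V|+1$. The difference of these two numbers is $D(1)$, and Theorem~\ref{thm:main} applies. In the undirected case $|A|=2m$.
\end{proof}

Finally we consider the square lattice. Let $G_N$ be obtained from $\mathbb{Z}^2$ by merging all vertices outside $\{1,\dots,N\}^2$ into a sink and deleting the loops. The stationary density of the Abelian sandpile on $G_N$ converges as $N\to\infty$ \cite{LP14}, and its limit is $17/8$ \cite{PPR11,KW15}. In \emph{Manna's rule} the threshold is $2$, and a toppling moves two chips, each along an edge chosen uniformly and independently of the other chip.

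\begin{prop}
\label{prop:lattice}
As $N\to\infty$, the stationary density on $G_N$ is at least $3-\frac78p-o(1)$ for the $p$-toppling rule, and at least $\frac{21}{32}-o(1)$ for Manna's rule.
\end{prop}

\begin{proof}
Here $\rho_{\max}=3$ and $D(1)/n\to 7/8$, so the first bound follows from Theorem~\ref{thm:main}. Under Manna's rule the vector $(X_e)$ is multinomial, with two trials and four equally likely outcomes. Its type is $(\frac12,\frac18,\frac18)$. By Theorem~\ref{thm:general} with $f=\one$, the expected deficit per vertex is at most
\[
\frac14\cdot\frac78+\frac18+o(1)=\frac{11}{32}+o(1).
\]
The full configuration has one chip per vertex, and the second bound follows.
\end{proof}

\section{Some open questions}
\label{sec:open}

Theorem~\ref{thm:main} compares each value of $p$ with $p=1$. It does not compare two values below $1$, and so it does not settle the monotonicity conjecture of Beck-Tiefenbach and Kaiser. Equations \eqref{eq:step} and \eqref{eq:riesz} express $p\,D(1)-D(p)$ as a combination of the mean excesses $\Omega_{U,u}$, with non-negative coefficients that do not depend on $p$. A positive answer to the following question would therefore show that $D(p)/p$ is non-decreasing, which implies their conjecture.

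\begin{ques}
For the $p$-toppling rule on an undirected graph, is $\Omega_{U,u}/p$ a non-increasing function of $p$?
\end{ques}

Our induction relies on linearity, and it controls only the mean of the total deficit. The factor $p$ suggests a statement about the whole distribution.

\begin{ques}
Let $L$ be the stationary total deficit of the Abelian sandpile on an Eulerian digraph. Is the stationary total deficit under the $p$-toppling rule stochastically dominated by a binomial variable with $L$ trials and success probability $p$?
\end{ques}

\end{document}
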